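\documentclass{article}

\usepackage{a4}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\newenvironment{proof}{{\flushleft \em Proof: }}{\hfill $\square$ \vspace{4mm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mone}{{\cal M}^1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generic measures in negative curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Coud\`ene and Schapira: for the geodesic
flow of a complete non-elementary negatively curved manifold, the ergodic
measures with full support in the non-wandering set form a dense $G_\delta$
set of invariant probability measures. No bound on the curvature is assumed.
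An invariant measure is approximated in one step, by closing up orbit segments
drawn at random. The geometry needed for this is derived from the variation
formulas for length. The argument also gives the abstract version of the
theorem, for flows on Polish spaces.
\end{abstract}

\section{Introduction}

For a transitive hyperbolic system on a compact space, a generic invariant
probability measure is ergodic and charges every non-empty open set. This goes
back to K.~R.~Parthasarathy \cite{pa} and J.~C.~Oxtoby \cite{ox} for shifts,
and to K.~Sigmund \cite{si} for Axiom A flows. Y.~Coud\`ene and B.~Schapira
\cite{cs} showed that compactness can be dispensed with. The purpose of this
note is to give a simpler proof of their main result.

\begin{theo}\label{main}
Let $M$ be a complete connected Riemannian manifold with negative sectional
curvature, whose geodesic flow has a non-empty non-wandering set $\Omega$.
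Assume that $\pi_1(M)$ is not infinite cyclic. Then the ergodic measures with
support $\Omega$ form a dense $G_\delta$ subset of the space of invariant
Borel probability measures on $T^1M$.
\end{theo}

The curvature may tend to $0$ or to $-\infty$ at infinity. The assumption on
$\pi_1(M)$ is not written in Theorem 1.1 of the preprint \cite{cs}, but
non-elementarity is made explicit in \cite{cs2}. It removes only the manifolds,
such as a hyperbolic cylinder, for which the conclusion is false; see the remark
at the end of section \ref{geometry}.

\medskip

The proof in \cite{cs} approximates a measure in three stages. Ergodic
decomposition gives a convex combination of ergodic measures. The Birkhoff
theorem and the closing lemma make each of them periodic. The periodic orbits
are then glued, using transitivity and a local product structure. The same plan
is followed in \cite{cs2} and by K.~Gelfert and D.~Kwietniak \cite{gk}. For the
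geodesic flow, the three dynamical properties are obtained in \cite{cs,cs2}
from the boundary at infinity, through W.~Ballmann's lemmas on joining boundary
points \cite{ba}, Brouwer's theorem as in P.~Eberlein's closing lemma
\cite{eb}, and a study of strong stable sets.

We make two changes. First, the three stages become one. By invariance alone, a
random orbit segment has the right average in expectation. By Chebyshev's
inequality, a number of independent segments that does not depend on their
length is enough. Neither ergodic decomposition nor the Birkhoff theorem is
used. Second, the geometry is reduced to one lower bound on the second
derivative of the distance. It closes up any finite chain of segments by
minimizing length, and it also gives transitivity. The boundary at infinity,
stable sets, product structure and fixed point theorem all disappear, and no
dynamical property of the geodesic flow is quoted.

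\medskip

The tools themselves are classical. Approximating a barycenter by a random
sample is Maurey's argument \cite{pi}. Minimizing length among broken geodesics
goes back to Birkhoff and Morse, see \cite{mi}. The category argument is that
of \cite{pa,si,cs}, with the usual variance criterion for ergodicity. Closing up
segments whose ends lie in a compact set is also a known device: see the
connecting lemma of S.~Gou\"ezel, B.~Schapira and S.~Tapie \cite{gst}, the
specification property of V.~Climenhaga, D.~Thompson and T.~Wang \cite{ctw}, and
the multiple closing lemma of A.~Florio, B.~Schapira and A.~Vaugon
\cite[Lemma 2.15]{fsv}, whose name we borrow. Our contribution is the short
route through these ideas.

\medskip

Throughout, $\phi_t$ is a continuous flow on a Polish space $X$, and $d$ is a
distance defining the topology. We write $\Mone(X)$ for the set of invariant
Borel probability measures, with the weak topology. It is a Polish space, its
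topology is generated by the integrals of bounded Lipschitz functions, and each
of its elements is tight \cite{bi}. A point is \emph{non-wandering} if each of
its neighborhoods $U$ meets $\phi_tU$ for arbitrarily large $t$. These points
form a closed set $\Omega$, which has full measure for every $\mu\in\Mone(X)$ by
Poincar\'e recurrence.

Sections \ref{dirac} and \ref{ergodic} prove genericity for flows with two
properties, and section \ref{geometry} establishes these properties for the
geodesic flow. Section \ref{examples}, which is not needed for Theorem
\ref{main}, recovers the general theorem of \cite{cs}.

\section{The multiple closing lemma and Dirac measures}\label{dirac}

The first property says that a cyclic chain of orbit segments with small jumps
is followed by a periodic orbit. The number and the approximate positions of the
jumps are fixed in advance.

\begin{defin}\label{closing}
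The flow satisfies the \emph{multiple closing lemma} if, for every finite
family $(u_i)_{i\in\Z/N\Z}$ in $\Omega$ and every $\eps\in(0,1)$, there are
open neighborhoods $U_i$ of $u_i$ and $t_0\ge1$ with the following property.
Whenever $v_i\in U_i$, $t_i\ge t_0$ and $\phi_{t_i}v_i\in U_{i+1}$ for all $i$,
there are points $w_i$ and times $l_i$ such that
$$
\phi_{l_i}w_i=w_{i+1},\qquad |l_i-t_i|\le\eps,\qquad
d(\phi_sw_i,\phi_sv_i)\le\eps\ \hbox{ for }0\le s\le t_i-1 .
$$
\end{defin}

The points $w_i$ then lie on one periodic orbit. Taking $N=1$ and shrinking
$U_1$, we see that \emph{every open set meeting $\Omega$ contains a periodic
point}.

\begin{defin}
The flow is \emph{transitive on $\Omega$} if, for all open sets $U,V\subset X$
meeting $\Omega$, the set $\phi_tU$ meets $V$ for arbitrarily large $t$.
\end{defin}

We write $m_w$ for the Dirac measure on the orbit of a periodic point $w$, that
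is, the invariant probability measure carried by this orbit. We also put
$A_TF=\frac1T\int_0^TF\circ\phi_s\,ds$.

\begin{prop}\label{density}
If the flow satisfies the multiple closing lemma and is transitive on $\Omega$,
then the measures $m_w$ are dense in $\Mone(X)$.
\end{prop}

\begin{proof}
Let $\mu\in\Mone(X)$, $\eps\in(0,1)$, and let $F:X\to\R^k$ be $1$-Lipschitz
with $|F|\le1$. It suffices to find $w$ with
$|\int F\,dm_w-\int F\,d\mu|\le3\eps$. Fix an integer $N\ge2/\eps^2$ and a
compact set $K\subset\Omega$ with $\mu(K)>1-\frac1{4N}$.

Given $T>0$, draw $v_1,\dots,v_N$ independently with law $\mu$. Since $\mu$ is
invariant, the vectors $A_TF(v_i)$ have expectation $\int F\,d\mu$. They have
norm at most $1$, so by Chebyshev's inequality the estimate
\begin{equation}\label{sample}
\Big|\frac1N\sum_{i=1}^NA_TF(v_i)-\int F\,d\mu\Big|\le\eps
\end{equation}
fails with probability at most $1/(N\eps^2)\le1/2$. The probability that one of
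the $2N$ points $v_i$, $\phi_Tv_i$ is outside $K$ is less than $1/2$. Hence, for
each $T$, we can choose $v_1,\dots,v_N$ satisfying (\ref{sample}), with these
$2N$ points in $K$. Along some sequence $T\to\infty$, the points $v_i$ and
$\phi_Tv_i$ converge to points $x_i$ and $y_i$ of $K$.

Apply Definition \ref{closing} to $\eps$ and the cyclic family
$x_1,y_1,\dots,x_N,y_N$. By transitivity, there is an orbit segment of length at
least $t_0$ from the neighborhood of $y_i$ to that of $x_{i+1}$. These $N$
connecting segments do not depend on $T$. For large $T$ in our sequence, they
form with the $N$ sampled segments a chain that can be closed. We get a
periodic point $w$, with a period $P$, such that
$$
P=NT+O(1),\qquad
\Big|\int_0^PF(\phi_sw)\,ds-T\sum_{i=1}^NA_TF(v_i)\Big|\le NT\eps+O(1),
$$
where $O(1)$ is bounded independently of $T$. Dividing by $P$ and using
(\ref{sample}) gives $|\int F\,dm_w-\int F\,d\mu|\le2\eps+O(1/T)$.
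\end{proof}

\section{Ergodic measures with full support}\label{ergodic}

\begin{theo}\label{general}
Let $\phi_t$ be a continuous flow on a Polish space $X$ which satisfies the
multiple closing lemma and is transitive on $\Omega$. Then the ergodic measures
with support $\Omega$ form a dense $G_\delta$ subset of $\Mone(X)$.
\end{theo}

\begin{proof}
By Baire's theorem, it is enough to express each of the two conditions by
countably many dense open sets. Fix a countable basis of open sets of $X$,
stable under finite unions.

A measure $\mu\in\Mone(X)$ has support $\Omega$ if and only if $\mu(U)>0$ for
each basic set $U$ meeting $\Omega$. Each of these conditions is open. It is
also dense: $U$ contains a periodic point $w$, and $(1-s)\mu+s\,m_w\to\mu$ as
$s\to0$.

Next, let $\cal F$ be the countable family of functions
$\min(1,n\,d(\cdot,X\setminus U))$, with $U$ basic and $n\ge1$. A finite Borel
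measure is determined by the integrals of these functions. For $f\in\cal F$ and
$k\ge1$, put
$$
O_{f,k}=\bigcup_{T>0}\Big\{\mu\in\Mone(X)\ :\
\int\Big(A_Tf-\int f\,d\mu\Big)^2d\mu<\frac1{k^2}\Big\}.
$$
This set is open, because $A_Tf$ is bounded and continuous. By von Neumann's
mean ergodic theorem it contains every ergodic measure, so it is dense by
Proposition \ref{density}. Conversely, let $\mu$ belong to all the $O_{f,k}$,
and let $B$ be an invariant Borel set. For a suitable $T$,
$$
\Big|\int_Bf\,d\mu-\mu(B)\int f\,d\mu\Big|
=\Big|\int_B\Big(A_Tf-\int f\,d\mu\Big)d\mu\Big|<\frac1k .
$$
As $f$ and $k$ are arbitrary, the restriction of $\mu$ to $B$ is $\mu(B)\mu$.
Thus $\mu(B)=\mu(B)^2$, and $\mu$ is ergodic.
\end{proof}

\section{Negatively curved manifolds}\label{geometry}

Let $M=\tilde M/\Gamma$ be complete, connected and negatively curved, with
universal cover $\tilde M$, and let $\phi_t$ be its geodesic flow on $X=T^1M$.
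Theorem \ref{main} follows from Theorem \ref{general} and Propositions
\ref{geoclosing} and \ref{geotransitive} below.

We use the following textbook facts \cite{ba,mi}. Two distinct points of
$\tilde M$ are joined by a unique geodesic segment, which depends smoothly on
them. For two geodesics $x,y$ of $\tilde M$, of any constant speeds, the
function $s\mapsto d(x(s),y(s))$ is convex. On $T^1M$ and $T^1\tilde M$ we take
the distance $D(v,w)=\max_{0\le s\le1}d(c_v(s),c_w(s))$, where $c_v$ is the
geodesic with initial vector $v$. It defines the usual topology, and the
projection $T^1\tilde M\to T^1M$ does not increase it.

\subsection{Variation of length}

\begin{lem}\label{variation}
For each compact set $Q\subset M$ there is $h>0$ with the following property.
Let $x,y$ be geodesics of $\tilde M$, of any constant speeds, and
$\ell(s)=d(x(s),y(s))$. At any time when $\ell\ge1$ and both points project into
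$Q$, we have
$$
\ell'=\langle y',b\rangle-\langle x',a\rangle,\qquad
\ell''\ge h\,\big(|x'_\perp|^2+|y'_\perp|^2\big).
$$
Here $a$ and $b$ are the initial and final unit vectors of the segment $[x,y]$,
and $\perp$ denotes the component orthogonal to this segment.
\end{lem}

\begin{proof}
The equality is the first variation formula. Let $J$ be the normal component of
the variation field along $[x,y]$, and let $\kappa<0$ be the curvature of a
plane containing $J$ and the tangent to the segment. Since $x$ and $y$ are
geodesics, the second variation formula has no boundary term:
$$
\ell''=\int_0^\ell\big(|J'|^2-\kappa|J|^2\big).
$$
Choose $c\in(0,1]$ such that the curvature is at most $-c$ on the closed
$1$-neighborhood of $Q$. From $|J(0)|\le\int_0^1(|J|+|J'|)$ we get
$$
|x'_\perp|^2=|J(0)|^2\le2\int_0^1\big(|J|^2+|J'|^2\big)\le 2\ell''/c .
$$
The same bound holds at the other end, so we can take $h=c/4$.
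\end{proof}

This contains the familiar fact that \emph{two unit speed geodesics with
$d(x(s),y(s))$ bounded on $\R$ have the same image}. Indeed, after a large shift
of the parameter of $y$, the function $\ell$ is at least $1$. It is convex and
bounded, hence constant, so $x'_\perp=y'_\perp=0$.

\subsection{The closing lemma}

\begin{prop}\label{geoclosing}
The geodesic flow satisfies the multiple closing lemma.
\end{prop}

\begin{proof}
We let the vertices of the chain slide on small transversals and minimize the
length. Given $(u_i)$ and $\eps$, let $S_i\subset M$ be the image under $\exp$
of a small closed ball in $u_i^\perp$. It is an embedded hypersurface; let $n_i$
be its unit normal field extending $u_i$. Let $h$ be given by Lemma
\ref{variation} for $Q=\bigcup S_i$.

We shall choose $r\le\eps/6$, smaller than the radii of these balls, and then
$\delta\le r$. Take $t_0=2$, and let $U_i$ be the projection of the open ball of
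radius $\delta$ about a lift of $u_i$. Consider segments $(v_i,t_i)$ as in
Definition \ref{closing}.

\smallskip

\emph{Broken geodesics.} Lift the $i$-th segment to a geodesic
$c_i:[0,t_i]\to\tilde M$. Its initial and final vectors are $\delta$-close to
lifts of $u_i$ and $u_{i+1}$, which we fix. For $\xi=(\xi_i)$ in the Euclidean
space $\bigoplus_iu_i^\perp$ with $|\xi|\le r$, lift $\xi_i$ and $\xi_{i+1}$ at
the base points of these two lifts. Let $\sigma_i$ be the unit speed geodesic
from the exponential of the first vector to that of the second, and let
$l_i(\xi)$ be the distance between these two points. They are within
$\rho=|\xi|+\delta$ of the ends of $c_i$. Therefore
\begin{equation}\label{shadow}
|l_i(\xi)-t_i|\le2\rho,\qquad
d(\sigma_i(s),c_i(s))\le3\rho\ \hbox{ for }0\le s\le t_i .
\end{equation}
The second estimate holds at $s=0$ and $s=t_i$ by the triangle inequality, and
in between by convexity. In particular $l_i(\xi)\ge2-4r>1$.

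The segments $\sigma_i$ project to a closed broken geodesic of $M$, with
vertices $\exp\xi_i\in S_i$ and length $L(\xi)=\sum l_i(\xi)$. Let $a_i(\xi)$
and $b_i(\xi)$ be its outgoing and incoming unit vectors at the $i$-th vertex.
By (\ref{shadow}), and the same estimate for the reversed segments,
$D(a_i,v_i)\le3\rho$ and $D(-b_{i+1},-\phi_{t_i}v_i)\le3\rho$. So $a_i$ and
$b_i$ tend to $u_i$ as $\rho\to0$, uniformly with respect to the chain. We can
thus fix $r$ so that $a_i(\xi)$ and $b_i(\xi)$ make an angle at most $\pi/4$
with $n_i$ whenever $|\xi|\le r$ and $\delta\le r$. We then fix $\delta$ so that
$\sum|b_i(0)-a_i(0)|<hr/2$ for every chain.

\smallskip

\emph{The shortest one is smooth.} Let $|\xi|=r$ and $\lambda(s)=L(s\xi)$ for
$0\le s\le1$. The vertex $\exp(s\xi_i)$ runs along a geodesic contained in
$S_i$, at speed $|\xi_i|$. Its velocity is orthogonal to $n_i$, so the
components of this velocity orthogonal to $a_i$ and to $b_i$ both have norm at
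least $|\xi_i|/\sqrt2$. Lemma \ref{variation} gives
$$
\lambda'(0)=\sum_i\langle\xi_i,b_i(0)-a_i(0)\rangle>-hr^2/2,\qquad
\lambda''\ge hr^2 .
$$
Hence $L(\xi)>L(0)$, and the minimum of $L$ on the ball $|\xi|\le r$ is attained
at an interior point. At this point, the first variation formula shows that
$b_i-a_i$ is orthogonal to $S_i$. The unit vectors $a_i$ and $b_i$ then have the
same component tangent to $S_i$, and both have a positive component along $n_i$.
So they are equal.

Put $w_i=a_i$. Then $\phi_{l_i}w_i=b_{i+1}=w_{i+1}$, and the required estimates
follow from (\ref{shadow}), since $3\rho\le6r\le\eps$.
\end{proof}

\subsection{Transitivity}

\begin{prop}\label{geotransitive}
If $\Gamma$ is not infinite cyclic, the geodesic flow is transitive on $\Omega$.
\end{prop}

\begin{proof}
Let $U$ and $V$ be open sets meeting $\Omega$. By Proposition \ref{geoclosing},
they contain periodic vectors $u$ and $v$. Lift their geodesics to geodesics
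$\alpha$ and $\beta$ of $\tilde M$, and put $\ell(s)=d(\alpha(-s),\beta(s))$ for
$s\ge0$.

The lift $\beta$ can be chosen so that $\ell$ is unbounded. Otherwise,
$d(\beta(s),\gamma\beta(s))$ is bounded for $s\ge0$, for each $\gamma\in\Gamma$.
Let $g\in\Gamma$ translate $\beta$ forward by a period of $v$. The elements
$g^{-n}\gamma g^n$, $n\ge0$, move $\beta(0)$ a bounded distance, so two of them
are equal: $\gamma$ commutes with a positive power of $g$. Then
$d(\beta(s),\gamma\beta(s))$ is periodic, so $\gamma$ preserves the line
$\beta(\R)$. Thus $\Gamma$ acts freely and discretely by isometries on a line,
and is infinite cyclic, a contradiction.

The function $\ell$ is now convex and unbounded, so $\ell\to\infty$ and $\ell'$
has a positive limit. Let $\theta_1$ and $\theta_2$ be the angles that the
oriented segment $[\alpha(-s),\beta(s)]$ makes with $\alpha'(-s)$ and
$\beta'(s)$. Apply Lemma \ref{variation}, with $Q$ the union of the two closed
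geodesics. For large $s$,
$$
\ell'=\cos\theta_1+\cos\theta_2,\qquad
\ell''\ge h\,(\sin^2\theta_1+\sin^2\theta_2).
$$
Since $\ell'\le2$, both sines tend to $0$ along some sequence $s_n\to\infty$.
The sum of the cosines has a positive limit, so both angles tend to $0$ along
this sequence.

Project these segments to $M$, and call $a_n$ and $b_n=\phi_{\ell(s_n)}a_n$
their initial and final vectors. After extraction, they converge to vectors
$\phi_{-\tau}u$ and $\phi_{-\tau'}v$ of the two periodic orbits. For large $n$,
we have $\phi_\tau a_n\in U$ and $\phi_{\tau'}b_n\in V$, and the time
$\ell(s_n)+\tau'-\tau$ between these two vectors tends to infinity.
\end{proof}

This completes the proof of Theorem \ref{main}.

\medskip

\noindent{\bf Remark.} Suppose that $\Gamma$ is infinite cyclic and
$\Omega\ne\emptyset$. Lifts of any two closed geodesics are translated by a
common non-trivial element. Suitably oriented, they stay at bounded distance, so
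they have the same image. As periodic vectors are dense in $\Omega$, this set
consists of two periodic orbits, the two orientations of one closed geodesic.
No ergodic measure charges both, so this case has to be excluded.

\section{Additional examples}\label{examples}

Theorem 4.2 of \cite{cs} concerns transitive flows on Polish spaces with a
closing lemma and a local product structure. We check that it is contained in
Theorem \ref{general}. Transitivity means, as in \cite{cs2}, that $\phi_tU$
meets $V$ for arbitrarily large $t$, for all non-empty open sets $U$ and $V$;
thus $\Omega=X$. The other two assumptions \cite[Definitions 2.1 and 3.1]{cs}
give directly the following properties, which are all that we use.

\begin{itemize}
\item[(a)] The property of Definition \ref{closing} holds for $N=1$.
\item[(b)] For every $\eta>0$, each point has an open neighborhood $W$ such
that, for $x,y\in W$, there are $z\in X$ and $\tau\in[-\eta,\eta]$ with
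$$
d(\phi_{-s}z,\phi_{\tau-s}x)\le\eta,\qquad d(\phi_sz,\phi_sy)\le\eta
\qquad\hbox{for all }s\ge0 .
$$
\end{itemize}

\begin{prop}
Properties (a) and (b) imply the multiple closing lemma.
\end{prop}

\begin{proof}
We use induction on $N$. Let $N\ge2$, and let $U'_1,\dots,U'_{N-1}$ and $t_0$ be
associated with $u_1,\dots,u_{N-1}$ and $\eps/2$. Choose $\eta\le\eps/2$ with
$B(u_i,2\eta)\subset U_i'$ for $i<N$, and put $U_i=B(u_i,\eta)$. Let $U_N$ be
the neighborhood of $u_N$ given by (b).

Given a chain, apply (b) to $x=\phi_{t_{N-1}}v_{N-1}$ and $y=v_N$. Put
$t=t_{N-1}+\tau$ and $v'=\phi_{-t}z$. The orbit of $v'$ stays within $\eta$ of
that of $v_{N-1}$ during time $t$, and within $\eta$ of that of $v_N$
afterwards. So the segment $(v',t+t_N)$ goes from $U'_{N-1}$ to $U'_1$. Replace
the last two segments by this one, and close the resulting chain by the
induction hypothesis. Finally, cut the last piece of the periodic orbit in two
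at time $t$. All errors are at most $\eps/2+\eta\le\eps$.
\end{proof}

\begin{corol}[Coud\`ene--Schapira]
For a transitive continuous flow on a Polish space $X$, with a closing lemma and
a local product structure, the ergodic measures of full support form a dense
$G_\delta$ subset of $\Mone(X)$.
\end{corol}

In particular, the proof covers the transitive lifts of Anosov flows to
non-compact coverings considered in \cite{cs}.

\end{document}
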